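# Differential smoothness and homological smoothness are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeziński and Lomp left open how differential smoothness is related to homological smoothness. We show that neither implies the other, even for connected graded Noetherian domains. A three-dimensional Sklyanin algebra is differentially smooth if and only if it is finite over its centre. On the other hand, every Gorenstein affine variety of dimension at least two with trivial canonical module is differentially smooth, whatever its singularities. We also prove differential smoothness of all Artin–Schelter regular algebras finite over their centres, all enveloping algebras of finite-dimensional Lie algebras, and the quantum groups $U_q(\mathfrak g)$ and $\mathcal O_q(G)$ for $q$ not a root of unity.

## 1. Introduction

All algebras are over $\mathbb C$. A *calculus* on $A$ is a differential graded algebra $(\Omega,d)$ with $\Omega^0=A$ and $\Omega^k=A(dA)^k$. It is *connected* if $\ker d|_A=\mathbb C$. It is *integrable of dimension $N$* if $\Omega^{>N}=0$, some $\mathsf v$ freely generates $\Omega^N$ on both sides, and the maps
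$$\Omega^k\to \operatorname{Hom}_A(\Omega^{N-k}_A,A_A),\qquad \omega\mapsto\pi(\omega\,\cdot\,),\qquad\text{where }\pi(\mathsf va)=a,$$
are bijective. Following Brzeziński and Sitarz [BS], an affine algebra is *differentially smooth* if it has a connected integrable calculus of dimension $\operatorname{GKdim}A$. It is *homologically smooth* if it has a finite resolution by finitely generated projective bimodules.

### Previous results

Differential smoothness has been established family by family:

- for $SU_q(2)$ and the quantum sphere [BEL];
- for noncommutative pillows, cones and lens spaces [BS];
- for non-PI affine pointed Hopf domains of GK dimension two [B];
- for certain tensor products and skew polynomial rings [BL];
- most recently, for $U(\mathfrak{sl}_2)$ and some down-up algebras, including the homogeneous ones whose ratio of roots is $1$ or has infinite order [RR].

The algebra $\mathbb C[x,y]/(xy)$ is not differentially smooth [BS, Example 2.5]. Brzeziński and Lomp [BL] note that "the relationship between the differential and other types of smoothness is not clear yet". They also raise the case of the down-up algebra $A(0,1,0)$.

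### New results

A three-dimensional Sklyanin algebra is
$$S=\mathbb C\langle x,y,z\rangle/(ayz+bzy+cx^2,\ azx+bxz+cy^2,\ axy+byx+cz^2),$$
where $abc\ne0$ and $(3abc)^3\ne(a^3+b^3+c^3)^3$. It is an Artin–Schelter (AS) regular, Calabi–Yau Noetherian domain, and in particular it is homologically smooth. It determines an elliptic curve $E$ and a point $\tau\in E$. It is finite over its centre exactly when $\tau$ has finite order [ATV2, Theorem 7.1].

**Theorem A.** *The algebra $S$ is differentially smooth if and only if $\tau$ has finite order. If $\tau$ has infinite order, $S$ has no integrable calculus of any positive dimension.*

No grading, projectivity or finite generation of the calculus is assumed. The proof rests on a rigidity theorem for bimodules over $S$, Theorem 4.1.

Call $P\subseteq A$ a *split Frobenius extension* if $P$ is a direct summand of $A_P$, and there are a $P$-bimodule map $\operatorname{tr}:A\to P$ and finitely many $x_s,y_s\in A$ with
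$$\sum_s x_s\operatorname{tr}(y_sa)=a=\sum_s\operatorname{tr}(ax_s)y_s\qquad(a\in A).\tag{1}$$

**Theorem B.** *Let $A$ be a split Frobenius extension of $R[z]$, where $R$ is any connected graded algebra. For every $N\ge2$, $A$ has a connected integrable calculus of dimension $N$ that is finitely generated projective on both sides. Consequently the following affine algebras are differentially smooth whenever their GK dimension is an integer at least $2$:*

1. *commutative equidimensional Gorenstein algebras with trivial canonical module, for example all hypersurfaces;*
2. *connected graded AS-Gorenstein algebras finite over their centres;*
3. *$R[z]$, for every connected graded $R$.*

Thus $\mathbb C[x,y,z]/(xy-z^2)$ is differentially smooth and has infinite global dimension. Together with Theorem A, this proves that **neither notion of smoothness implies the other**. Part 2 covers $A(0,1,0)$, which is AS-regular and finite over its central subalgebra $\mathbb C[d^2,u^2,du+ud]$.

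**Theorem C.** *The algebra $U(\mathfrak g)$ is differentially smooth for every finite-dimensional Lie algebra $\mathfrak g$. So are $U_q(\mathfrak g)$ and $\mathcal O_q(G)$, for $\mathfrak g$ and $G$ semisimple and $q$ not a root of unity.*

In Theorems B and C the rank of $\Omega^1$ usually exceeds $N$, as the definition permits. Requiring $\Omega^1$ to be free of rank $N$ would not restore either implication; see Remark 2.1.

These results contradict two claims in the preprint [HHR]. Its Theorem 3.1 asserts that all non-degenerate three-dimensional Sklyanin algebras are differentially smooth. The proof uses $(x,y,z)\mapsto(-x,-\frac aby,-\frac baz)$ as an automorphism, but this map preserves the second relation only if $a^3=b^3$. Its Theorem 3.3 asserts that no four-dimensional Sklyanin algebra is differentially smooth, whereas Theorem B applies to the regular ones that are finite over their centres.

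Theorem 4.1 is a noncommutative counterpart of the Bernstein–Gelfand–Gelfand theorem that the cubic cone has no differential operators of negative degree [BGG]. A related result of Skryabin [Sk] says that Sklyanin algebras do not arise from Hecke symmetries. Sections 2 and 3 build on the standard ideas of inner calculi, finite-difference calculi and Woronowicz's covariant calculi [W].

## 2. Proof of Theorem B

Put $P=R[z]$. The extension $R[z^m]\subseteq R[z]$ is split Frobenius, with trace the coefficient of $z^{m-1}$. Split Frobenius extensions compose. Taking $m$ large and renaming $z^m$ as $z$, we may therefore assume $\operatorname{tr}(1)=0$. Applying a retraction $A_P\to P$ to (1) with $a=1$ shows that $\operatorname{tr}$ is surjective.

Define $\gamma\in\operatorname{Aut}P$ by $\gamma(z)=z+1$ and $\gamma(r)=2^nr$ for $r\in R_n$. Comparing leading coefficients in $z$ shows that $P^\gamma=\mathbb C$. Let $w_i=i$ for $i<N$, and $w_N=-\binom N2$. These integers are distinct and nonzero, and their sum is zero.

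Let $\Lambda=\bigoplus_IPe_I$ be the skew exterior algebra with relations
$$e_ie_j=-e_je_i,\qquad e_ip=\gamma^{w_i}(p)e_i\qquad(1\le i,j\le N).$$
Set $\Omega^0=A$ and $\Omega^k=A\otimes_P\Lambda^k\otimes_PA$ for $k\ge1$. In positive degrees use the associative product
$$(a\otimes\lambda\otimes b)(a'\otimes\lambda'\otimes b')=a\otimes\lambda\operatorname{tr}(ba')\lambda'\otimes b'.$$
Since $e_1\cdots e_N$ commutes with $P$, the top component is $A\otimes_PA$. Replace it by its quotient $A$ under multiplication. Then $\Omega^N$ has a central free generator $\mathsf v$.

Write $e_i$ for $1\otimes e_i\otimes1$, and put $\theta=\sum e_i$. Then $\theta^2=0$, so the graded commutator $d=[\theta,\cdot\,]$ is a differential.

*Density.* We have $dz=\sum w_ie_i$. Taking repeated commutators with $z$ shows that the bimodule $A\,dA$ contains $\sum w_i^je_i$ for all $j\ge1$. By Vandermonde it contains each $e_i$, so it equals $\Omega^1$. Since $\operatorname{tr}$ is surjective, $\Omega^k=(\Omega^1)^k$.

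*Connectedness.* If $da=0$, then $ae_1=e_1a$. Applying the retraction to the first tensor factor gives $a\in P$. Hence $\gamma(a)=a$, and $a\in\mathbb C$.

*Integrability.* For $0<|I|=k<N$ put
$$\omega_{I,s}=x_s\otimes e_I\otimes1,\qquad \bar\omega_{I,s}=\pm1\otimes e_{I^c}\otimes y_s,$$
with the sign for which $\pm e_{I^c}e_I=e_1\cdots e_N$. By (1),
$$\sum_{I,s}\omega_{I,s}\,\pi(\bar\omega_{I,s}\eta)=\eta,\qquad \sum_{I,s}\pi(\xi\omega_{I,s})\,\bar\omega_{I,s}=\xi$$
for $\eta\in\Omega^k$ and $\xi\in\Omega^{N-k}$. These dual bases give projectivity on both sides and perfection of the pairings, as in [BS, Lemma 2.7].

It remains to treat the three classes. Class 3 is the case $A=P$. In the other two, let $P$ be a Noether normalization of the centre, chosen graded in class 2. It suffices to show that $A$ is $P$-projective and that $\operatorname{Hom}_P(A,P)\cong A$ as a right $A$-module.

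In class 1, $A$ is Cohen–Macaulay and equidimensional, hence $P$-projective, and $\operatorname{Hom}_P(A,P)$ is the canonical module.

In class 2, the AS-Gorenstein condition says that $\operatorname{Ext}^*_A(\mathbb C,A)$ is one-dimensional. So the local cohomology of $A$ is concentrated in one degree. It can be computed over $P$ [AZ, §8], so $A$ is a maximal Cohen–Macaulay graded $P$-module, hence free. By Rees's lemma, $\bar A=A/P_+A$ has one-dimensional socle. A homogeneous functional that is nonzero on the socle generates $\bar A^*$. Lift it to a homogeneous $P$-linear map $A\to P$ and apply the graded Nakayama lemma. ∎

**Remark 2.1.** If $A=R[z]$, we may simply take $\operatorname{tr}=\mathrm{id}$, since $\theta^2=0$ then follows from anticommutativity. In this case $\Omega^k$ is free of the classical rank $\binom Nk$. This applies to the singular surface $\mathbb C[x^2,x^3][z]$.

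## 3. Hopf algebras

**Theorem 3.1.** *Let $H$ be a Hopf algebra with bijective antipode $\mathcal S$. Assume:*

1. *some finite-dimensional subcoalgebra $C\subseteq H^\circ$ generates a subalgebra separating the points of $H$, and either $\mathcal S^2$ is inner or $C$ is spanned by eigenvectors of $\mathcal S^2$;*
2. *either $H$ has a character of infinite order, or $\mathcal S^2$ is inner and the finite-dimensional simple $H$-modules have unbounded dimension.*

*Then for every $N\ge3$, $H$ has a connected, right-covariant, integrable calculus of dimension $N$ that is free of finite rank on both sides.*

*Proof.* All modules in this proof are finite-dimensional left modules. Call $(V,v,f)$ a *marked module* if:

- $v$ generates $V$, $f$ generates $V^*$, and $f(v)=0$;
- some $w\in GL(V)$ satisfies $wh=\mathcal S^2(h)w$ for all $h\in H$.

Choose a basis of $\{u\in C+\mathbb C\varepsilon:u(1)=0\}$, consisting of eigenvectors of $\mathcal S^2$ if $\mathcal S^2$ is not inner. Each basis element $u$ gives a marked module $V(u)=H/\{h:u(Hh)=0\}$, with $v=1$ and $f=u$.

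**Step 1: cycles of modules.** For each $u$ we construct marked modules $(V_i,v_i,f_i)$, $i\in\mathbb Z/N$, with $V_0=V(u)$. Summing over all these cycles, put
$$\Lambda^1=\bigoplus V_i\otimes V_{i+1}^*,\qquad\theta=\sum v_i\otimes f_{i+1}.$$
We shall arrange that $(1,\theta)$ generates $\mathbb C\oplus\Lambda^1$. Equivalently, $(\ker\varepsilon)\cdot\theta=\Lambda^1$.

Choose the modules one at a time. Let $X$ be the sum of $\mathbb C$ and the summands already constructed. Choosing $V_i$ adds the summand $V_{i-1}\otimes V_i^*$, and also $V_i\otimes V_0^*$ when $i=N-1$. Recall that if cyclic modules have pairwise no common simple quotient, the sum of their generators generates their direct sum.

Suppose first that $\chi$ is a character of infinite order. Take $V_i=\chi^a\oplus\chi^b$ with $0\ll a\ll b$, and $v_i=(1,1)$, $f_i=(1,-1)$. The new pieces are twists of $V_{i-1}$ and $V_0^*$ by powers of $\chi$. Each is generated by its component of $\theta$.

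The twists of a simple module $Y$ by distinct powers of $\chi$, on a fixed side, are non-isomorphic. Otherwise infinitely many characters would embed in the tensor product of $Y$ with a dual of $Y$. So the only possible common factors are between $V_{N-2}\otimes V_{N-1}^*$ and $V_{N-1}\otimes V_0^*$. Since $N\ge3$, the module $V_{N-2}$ is a sum of powers of $\chi$. A common factor would therefore put an arbitrarily large negative power of $\chi$ among the factors of $V_0^*$. So there is none.

In the other case take $V_i=L$, a simple module of large dimension, and put
$$Z=(V_{i-1}\otimes L^*)\oplus(L\otimes V_0^*).$$
We claim there is a constant $\kappa$, independent of $L$, with the following property. For every nonzero map $\psi:Z\to Y$ to a simple module, the linear map
$$L^*\oplus L\to Y,\qquad(f,v)\mapsto\psi(v_{i-1}\otimes f,\ v\otimes f_0)\tag{2}$$
has rank at least $\dim L/\kappa$.

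Indeed, by adjunction $L$ or $L^*$ embeds in the tensor product of $Y$ with a fixed module. This bounds $\dim L/\dim Y$. Moreover,
$$hv_{i-1}\otimes f=\sum h_1\cdot(v_{i-1}\otimes\mathcal S(h_2)f),\qquad v\otimes hf_0=\sum h_2\cdot(\mathcal S^{-1}(h_1)v\otimes f_0).$$
Hence a fixed finite-dimensional subspace of $H$, applied to the image of (2), spans $Y$. This proves the claim.

In particular $\dim\operatorname{Hom}_H(Z,Y)\le\dim Z/\dim Y$ is bounded independently of $L$. The pairs $(f,v)$ that fail to give a generator of $Z$ lie in the kernels of the maps (2), for finitely many $Y$. For large $L$ they therefore form a set of codimension at least $2$. So some point $(f_i,v_i)$ of the hypersurface $f(v)=0$ gives a generator. Also $\dim Y>\dim X$, so $Z$ and $X$ have no common simple quotient. If $i<N-1$, discard the second summand of $Z$. This completes Step 1.

**Step 2: the calculus.** Put $\Lambda^0=\Lambda^N=\mathbb C$. For $0<k<N$ put $\Lambda^k=\bigoplus\operatorname{Hom}(V_{i+k},V_i)$, summed over all cycles and all $i$. The action of $H$ is $h\cdot\phi=\sum h_1\phi\mathcal S(h_2)$.

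In positive degrees, multiply by composition when the indices match and the total degree is at most $N$. All other products are zero. In total degree $N$, follow composition by the $H$-linear map
$$\operatorname{End}V_i\to\mathbb C,\qquad\phi\mapsto\operatorname{Tr}(w_i\phi).$$
Then $\Lambda$ is an $H$-module algebra generated by $\Lambda^1$, and the pairings $\Lambda^k\times\Lambda^{N-k}\to\mathbb C$ are perfect. Since $f_i(v_i)=0$, we have $\theta^2=0$.

Let $\Omega=\Lambda\#H$ and $d=[\theta,\cdot\,]$. This is covariant for the coaction $\mathrm{id}\otimes\Delta$. A basis of $\Lambda$ is both a left and a right $H$-basis of $\Omega$, so the perfect pairings give integrability. Density follows from Step 1 and the identity
$$\sum(dh_1)\mathcal S(h_2)=\varepsilon(h)\theta-h\cdot\theta.$$

**Step 3: connectedness.** Let $H_0=\ker d|_H=\{h:\sum h_1\cdot\theta\otimes h_2=\theta\otimes h\}$. Then $\Delta H_0\subseteq H_0\otimes H$. Each $h\in H_0$ commutes with the rank-one map $v_0\otimes f_1:V_1\to V_0$. So $hv_0\in\mathbb Cv_0$, and $u(h)=f_0(hv_0)=0$.

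Thus every $c\in C$ agrees with $c(1)\varepsilon$ on $H_0$. This property passes to products because $\Delta H_0\subseteq H_0\otimes H$. By separation, $H_0=\mathbb C$. ∎

*Proof of Theorem C.* Each of the algebras has GK dimension $\dim\mathfrak g$.

For $U(\mathfrak g)$ we have $\mathcal S^2=\mathrm{id}$. Let $C$ be the coefficient space of a faithful representation of $\mathfrak g$, which exists by Ado's theorem. The common kernel of its tensor powers is a biideal containing no nonzero primitive element, so it is zero. If $\mathfrak g\ne0$ is solvable, there is a character of infinite order. Otherwise the semisimple quotient has simple modules of unbounded dimension. Theorem 3.1 settles $\dim\mathfrak g\ge3$. In smaller dimensions, $U(\mathfrak g)$ is a polynomial ring or is covered by [B, Theorem 1.1].

For $U_q(\mathfrak g)$, the automorphism $\mathcal S^2$ is inner and the simple modules have unbounded dimension. The finite-dimensional modules of type $1$ separate points [J, 5.11]. So we may take for $C$ the coefficients of the fundamental representations.

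For $\mathcal O_q(G)$, take for $C$ the span of $1,K_i^{\pm1},E_i,F_i$. These are eigenvectors of $\mathcal S^2$, and they generate an algebra that separates points. Each $K_i$ is a character of infinite order. ∎

## 4. Sklyanin algebras: reduction to a rigidity theorem

If $\tau$ has finite order, Theorem B shows that $S$ is differentially smooth. **From now on $\tau$ has infinite order.** Put $\mathfrak m=S_{>0}$, with $\mathfrak m^n=S$ for $n\le0$. Call a bimodule *finite* if it is finitely generated on each side.

**Theorem 4.1.** *If $M$ is a finite $S$-bimodule and $f:M\to S$ is right $S$-linear, then $f(\mathfrak m^nM)\subseteq\mathfrak m^n$ for all $n$.*

*Proof of Theorem A, assuming Theorem 4.1.* Let $\Omega$ be an integrable calculus of dimension $N\ge1$. We first extract a finite bimodule from it.

Each $\Omega^k$ has a countable $\mathbb C$-basis $\omega_1,\omega_2,\dots$. Its right dual $X\cong\Omega^{N-k}$ also has countable dimension. Let $X_n\subseteq X$ consist of the maps killing $\omega_1,\dots,\omega_n$.

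Suppose every $X_n$ is nonzero. Since $\bigcap X_n=0$, we can choose $f_i\in X_{n_i}\setminus X_{n_i+1}$ with $n_1<n_2<\cdots$. The pointwise finite sums $\sum c_if_i$ then embed $\mathbb C^{\mathbb N}$ in $X$, which is impossible. So some $X_n$ is zero, and $X$ embeds in $S^n$ as a left module.

The isomorphism $X\cong\Omega^{N-k}$ is left linear up to an automorphism of $S$. Hence all the $\Omega^k$ and their right duals are finitely generated on the left. Let $M$ be the quotient of $\Omega^1$ by the common kernel of all right linear maps to $S$. Finitely many such maps embed $M$ in a free right module. Thus $M$ is a finite bimodule.

Make the right module $S\oplus M$ a finite bimodule by setting
$$a(b,\omega)=(ab,\ (da)b+a\omega).$$
For $\eta\in\Omega^{N-1}$, apply Theorem 4.1 to $f(b,\omega)=\pi(\eta\omega)$. It gives $\pi(\eta\,da)=f(a(1,0))\in\mathfrak m$ for $a\in\mathfrak m$. These forms $\eta\,da$ span $\Omega^N$, which contradicts $\pi(\mathsf v)=1$. ∎

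### Standard facts

We use the following results of [ATV1], [ATV2] and [AV].

- $S$ has Hilbert series $(1-t)^{-3}$ and global dimension $3$, and $\operatorname{Ext}^i_S(\mathbb C,S)=0$ for $i<3$. Its opposite is again a Sklyanin algebra with a point of infinite order.
- There is a central $g\in S_3$ such that $B=S/gS$ is a twisted homogeneous coordinate ring, described as follows. Let $K=\mathbb C(E)$, let $T_c$ be translation by $c$, and let $\Gamma=K[t^{\pm1}]$ with $tf=(T_\tau^*f)t$. For an invertible subsheaf $L\subset K$ of degree $3$, we have $B_n=H^0((Lt)^n)\subset Kt^n$. The graded quotient ring of $B$ is $\Gamma$.
- Every nonzero graded ideal of $B$ has finite codimension; see also [AS, Lemma 4.4]. In particular, $B$ has no nonzero homogeneous normal element of positive degree.
- The ring $S[g^{-1}]_0$ is simple [ATV2, Theorem 7.3].

The last fact implies that every nonzero graded ideal of $S$ contains a power of $g$. Also, $S[g^{-1}]_0$ has countably infinite dimension, so its centre is $\mathbb C$. By Kaplansky's theorem it has no nonzero finite-dimensional representation over any field extension of $\mathbb C$.

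It follows that *every finite-dimensional $S$-module is killed by a power of $\mathfrak m$*. Indeed, $g$ must kill a finite-dimensional simple module $Y$. The graded homomorphism $B\to\operatorname{End}(Y)[t]$, $b\mapsto b\,t^{\deg b}$, has nonzero kernel by a dimension count. So it vanishes in large degree.

A bimodule that is finitely generated on one side, and torsion over an Ore domain on the other, has nonzero annihilator in that domain. Hence the left and right torsion submodules of a finite graded $B$-bimodule are finite-dimensional, and so they coincide. They also coincide for a finite $S$-bimodule, because the left and right GK dimensions of a finite bimodule agree [KL, Corollary 5.4].

**Lemma 4.2.** *Let $p,q$ be coprime positive integers, and let $U$ be a $K\otimes_{\mathbb C}K$-module of finite dimension over the right-hand copy of $K$. Suppose $U$ has a bijection that is semilinear for $T_{q\tau}^*\otimes T_{p\tau}^*$. Then its composition factors are function fields of translates of the curve $\{(qy,py):y\in E\}\subset E\times E$.*

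*Proof.* The factors are function fields of finitely many irreducible curves dominating both copies of $E$. Translation by $(q\tau,p\tau)$ permutes these curves. Each is therefore stable under a nonzero multiple of this point, and so under the Zariski closure of the group that multiple generates. This closure is the stated curve. ∎

## 5. Graded bimodules

### Bimodules over $B$

Let $W$ be a finitely generated graded torsion-free right $B$-module. For $n\gg0$, the space $W_n$ generates a vector bundle $\mathcal W^r_n$ inside the constant sheaf $(W\otimes_B\Gamma)_n$, and $\mathcal W^r_{n+1}=\mathcal W^r_nLt$. Use this formula to define $\mathcal W^r_n$ for all $n$. Since $L$ is globally generated, $W_n\subseteq H^0(\mathcal W^r_n)$ for all $n$. The functor $W\mapsto\mathcal W^r_0$ is the exact sheafification functor of [AV]. Left modules similarly give bundles $\mathcal W^\ell_n$.

Now let $W$ be a finite graded torsion-free $B$-bimodule, and put $V=W\otimes_B\Gamma$. Nonzero homogeneous elements of $B$ act injectively on the left of $V$, hence bijectively. So $V$ is a $\Gamma$-bimodule. Call $W\neq 0$ a *layer of type $c\in E$* if
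$$uf=(T_c^*f)u\qquad(u\in V_0,\ f\in K).$$

Apply Lemma 4.2, with $p=q=1$, to conjugation by $t$ on $V_0$. The support of $V_0$ consists of graphs of translations, and their ideals are stable under this conjugation. So $V$ is the direct sum of its primary components, indexed by points $c$. Filter each component by powers of its ideal and intersect with $W$. This shows that **$W$ has a finite filtration whose factors are layers**. Any type that occurs can be made to occur in the first step.

Write $\operatorname{sum}(\mathcal G)\in E\otimes_{\mathbb Z}\mathbb Q$ for the sum of the points of a divisor of $\det\mathcal G$. This is additive in exact sequences.

**Lemma 5.1.** *Let $W$ be a layer of type $c$ and rank $\rho$. There is a unique $\mu\in\mathbb Q$ with $c=\mu\tau$ in $E\otimes\mathbb Q$. The bundle $\mathcal G_n=\mathcal W^\ell_n$ is semistable of degree $3\rho(n+\mu)$, and*
$$\operatorname{sum}(\mathcal W^r_0)-\operatorname{sum}(\mathcal W^\ell_0)=3\rho\mu^2\tau.\tag{3}$$

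*Proof.* The two $K$-structures on $V_n$ differ by $T_{c+n\tau}$. For large $n$ we have $B_1W_n=W_{n+1}=W_nB_1$. Hence, first for large $n$ and then for all $n$,
$$\mathcal G_{n+1}=Lt\,\mathcal G_n=\mathcal G_nLt,\qquad \mathcal W^r_n=(T_{c+n\tau})_*\mathcal G_n.\tag{4}$$
In particular $L\otimes T_\tau^*\mathcal G_0\cong T_c^*L\otimes\mathcal G_0$.

The same isomorphism holds for each Harder–Narasimhan factor of $\mathcal G_0$. For a factor of rank $\rho'$ and degree $d'$, taking determinants gives $d'\tau=3\rho'c$. Since $\tau$ has infinite order, all the factors have the same slope $3\mu$, and $c=\mu\tau$. Finally, applying $(T_c)_*$ adds $(\deg\mathcal G_0)c=3\rho\mu^2\tau$ to the sum. ∎

For example, the shift $B(m)$ is a layer with $\mu=m$.

### Bimodules over $S$

**Proposition 5.2.** *Let $M$ be a finite graded torsion-free $S$-bimodule with $\operatorname{Ext}^1_S(\mathbb C,M_S)=0$. Then $M$ has a homogeneous right basis $e_1,\dots,e_r$ such that*
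$$ae_j\in e_j\alpha_j(a)+\sum_{i<j}e_iS,$$
*for graded automorphisms $\alpha_j$ of $S$.*

*Proof.* Choose a nonzero graded sub-bimodule $M'$ of minimal rank, and enlarge it so that $M/M'$ is torsion-free. Then $\operatorname{Ext}^1(\mathbb C,M')=0$. It suffices to show that $M'=uS=Su$ for some homogeneous $u$. For then $\operatorname{Ext}^2(\mathbb C,M')=0$, so $M/M'$ satisfies the hypotheses and we can use induction on rank. We may thus assume $M=M'$.

**Step 1: $gM=Mg$.** By minimality, every proper graded quotient bimodule of $M$ is torsion. It is therefore killed on the right by a power of $g$. Hence $M\otimes_SS[g^{-1}]$ is a simple graded $(S,S[g^{-1}])$-bimodule. Its endomorphisms of degree zero form a division algebra of countable dimension over $\mathbb C$, which must be $\mathbb C$. So $y\mapsto gyg^{-1}$ is a nonzero scalar.

Consequently $W=M/Mg$ is a finite graded $B$-bimodule. It is torsion-free, because $\operatorname{Hom}(\mathbb C,W)$ embeds in $\operatorname{Ext}^1(\mathbb C,M)=0$. Take any filtration of $W$ by layers $W^j$, with invariants $\rho_j,\mu_j$ and bundles $\mathcal G^j_n$.

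**Step 2: the Hilbert polynomial.** Write the Hilbert series of $M$ as $\sum_m a_mt^{-m}/(1-t)^3$. Finite graded free resolutions of $M$ on the left and on the right both have Euler characteristic $\sum a_m[S(m)]$. They remain exact modulo $g$.

Sheafify them, and compare ranks, degrees and the invariant (3). Since $\tau\ne0$ in $E\otimes\mathbb Q$, we obtain
$$\sum_j\rho_j\mu_j^i=\sum_ma_mm^i\qquad(i=0,1,2).$$
Therefore $\dim M_n=\sum_j\rho_j\binom{n+\mu_j+2}{2}$ for $n\gg0$. Put $Q(x)=\frac32x(x+1)+1$. For $n\gg0$ it follows that
$$\sum_{i\le n}\dim W_i=\dim M_n+\dim M_{n-1}+\dim M_{n-2}=\sum_j\rho_jQ(n+\mu_j).\tag{5}$$

**Step 3: comparison with sections.** A semistable bundle on $E$ has no sections if its degree is negative, and has $h^0$ equal to its degree if that is positive. In degree zero, $h^0$ is at most the rank, with equality only for the trivial bundle.

Let $\varphi_j$ be the fractional part of $\mu_j$. Put $h_j=h^0(\mathcal G^j_{-\mu_j})$ if $\varphi_j=0$, and $h_j=0$ otherwise. Summing an arithmetic progression gives
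$$\sum_{i\le n}\dim W^j_i\le\sum_{i\le n}h^0(\mathcal G^j_i)=\rho_jQ(n+\mu_j)-\rho_j\Bigl(1-\tfrac32\varphi_j(1-\varphi_j)\Bigr)+h_j.$$
The right side is at most $\rho_jQ(n+\mu_j)$, and is strictly smaller if $\varphi_j\ne0$. By (5), equality holds throughout. So each $\mu_j$ is an integer, each $\mathcal G^j_{-\mu_j}$ is trivial, and $W^j_i=H^0(\mathcal G^j_i)$ for all $i$.

**Step 4: a normal generator.** Shift $M$ so that its lowest degree is $0$. By Step 3, some layer has $\mu=0$. Choose the filtration so that its first step $W^1$ has the type $c$ of that layer. Then $\mathcal G=\mathcal G_0^1$ is trivial and $W_0^1=H^0(\mathcal G)$.

By (4), $L^{\oplus\rho_1}\cong(T_c^*L)^{\oplus\rho_1}$. So $T_c^*L=Lh$ for some $h\in K^\times$, and (4) becomes $t\mathcal Gt^{-1}=h\mathcal G$. Thus $u\mapsto h^{-1}tut^{-1}$ is a linear automorphism of $W^1_0$. An eigenvector $u$ satisfies
$$B_1u=H^0(L)\,hut=H^0(T_c^*L)\,ut=uB_1.$$

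Since $M_0=W_0$ and $M_1=W_1$, we get $S_1u=uS_1$ in $M$. So $Su=uS$ is a sub-bimodule, and $M$ has rank one by minimality. Step 3 now shows that $W$ and $B$ have the same Hilbert series. Hence $M=uS$. ∎

**Lemma 5.3.** *Let $\alpha,\beta$ be graded automorphisms of $S$. A linear map $\delta:S\to S$ of negative degree satisfying $\delta(ab)=\alpha(a)\delta(b)+\delta(a)\beta(b)$ is zero.*

*Proof.* The map is determined by its restriction to $S_1$, so we may assume its degree is $-1$. Since $B$ has no normal elements of positive degree, $\alpha$ and $\beta$ preserve $\mathbb Cg$. The identity $\delta(ga)=\delta(ag)$ then shows that $\delta(g)\in S_2=B_2$ is normal in $B$. So $\delta(g)=0$, and $\delta$ descends to $B$.

Define $W=e_1B\oplus e_2B$, with $\deg e_1=1$, $\deg e_2=0$ and
$$ae_1=e_1\alpha(a),\qquad ae_2=e_1\delta(a)+e_2\beta(a).$$
Its two layers have $\mu=-1$ and $\mu=0$, so their types differ. Hence $W\otimes_B\Gamma=e_1\Gamma\oplus V'$ as graded bimodules.

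The projection of $W$ to $e_1\Gamma$ is a layer of the same type as $e_1B$. It has $\mu=-1$, so it vanishes in degree $0$ by Lemma 5.1. Thus $e_2\in V'$, and $e_1\delta(a)\in e_1\Gamma\cap V'=0$. Therefore $\delta(S_1)=0$. ∎

**Corollary 5.4.** *Theorem 4.1 holds for graded $M$.*

*Proof.* We may factor out torsion. The right double dual $M^{**}$ is a graded bimodule, and $f$ extends to it. Replace $M$ by $\{y\in M^{**}:y\mathfrak m^k\subseteq M\text{ for some }k\}$. This enlarges $M$ by a finite-dimensional space. Since $M^{**}$ has depth at least $2$, it also ensures $\operatorname{Ext}^1(\mathbb C,M)=0$.

In the basis of Proposition 5.2, write $ae_j=\sum_{i\le j}e_i\phi_{ij}(a)$. The map $\phi_{ij}$ has degree $\deg e_j-\deg e_i$, and
$$\phi_{ij}(ab)=\sum_l\phi_{il}(a)\phi_{lj}(b).$$
We show by induction on $j-i$ that $\phi_{ij}=0$ if its degree is negative. For $i<l<j$, one of $\phi_{il},\phi_{lj}$ then has negative degree, and so vanishes. Lemma 5.3 now applies to $\phi_{ij}$.

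Hence every $\phi_{ij}$ preserves $\mathfrak m^n$. So $\mathfrak m^nM\subseteq M\mathfrak m^n$, and the result follows. ∎

## 6. Removing the grading

We show that the left and right $\mathfrak m$-adic filtrations of a finite torsion-free bimodule differ by a bounded shift. This fails for polynomial rings, as twisting by $x\mapsto x^2$ shows. For $S$, the following inequality rules out such behaviour. We say that an action of $S$ is *nilpotent* if some $S_n$ acts as zero.

**Lemma 6.1.** *Let $W$ be a $\mathbb Q$-graded, finitely generated, torsion-free right $B$-module. Suppose $W$ has a commuting non-nilpotent left $S$-action in which $S_1$ raises degrees by $a\in\mathbb Q$. Then $a\ge1$.*

*Proof.* If $a\le0$, the right generators of $W$ lie in a finite-dimensional left $S$-submodule, and the action is nilpotent. So $a=p/q$ with $p,q$ positive and coprime. Passing to a subquotient, we may assume that $V=W\otimes_B\Gamma$ is a simple graded $(S,\Gamma)$-bimodule.

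On $V$, the element $g$ acts either as zero or bijectively. In the second case $S[g^{-1}]_0$ would act on the finite-dimensional $K$-spaces $V_d$, which is impossible. So $V$ is a left $B$-module.

Its left torsion is a sub-bimodule. If this were all of $V$, a nonzero graded ideal of $B$ would kill $V$, and the action would be nilpotent. So $V$ is torsion-free on the left, and the left action extends to $\Gamma$.

Fix $d\gg0$ with $V_d\ne0$, and let $\ell$ be the length of $V_d$ over $K\otimes K$. Apply Lemma 4.2 to $u\mapsto t^qut^{-p}$. It gives curves $Z_1,\dots,Z_\ell$, each of degree $q^2$ over the left copy of $E$ and of degree $p^2$ over the right copy. So $V_d$ has right dimension $\ell p^2$.

Let $\mathcal W_d$ be the right bundle generated by $W_d$. Since $\mathcal W_{d+p}=\mathcal W_d(Lt)^p$,
$$\deg\mathcal W_{d+p}-\deg\mathcal W_d=3\ell p^3.$$
Left multiplication by a nonzero $b\in B_q$ is an injective map $\mathcal W_d\to\mathcal W_{d+p}$. Its determinant is a nonzero section of a line bundle of degree $3\ell p^3$. Choose general $b,b'\in B_q$ and put $f=b'^{-1}b\in K$. The determinant of left multiplication by $f$ on $V_d$ is then a rational function of degree at most $3\ell p^3$.

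This determinant is also the product of the norms of $f$ along the curves $Z_i$. Write $\operatorname{div}f=D-D'$, where $D,D'$ are general members of a base-point-free linear system of degree $3q$. The divisor of the determinant is
$$\sum_iZ_{i*}D-\sum_iZ_{i*}D'.$$
The two sums have disjoint supports, and each has degree $3\ell q^3$. Thus $q^3\le p^3$. ∎

Next we need a non-archimedean version of the extremal norms used in the theory of the joint spectral radius. Let $D$ be a division algebra with a valuation $v:D^\times\to\mathbb Z$ that is trivial on $\mathbb C$. Let $V$ be an $(S,D)$-bimodule of right dimension $r$.

A *norm* on $V$ is a function
$$v\Bigl(\sum e_ia_i\Bigr)=\min_i\,(n_i+v(a_i)),$$
for a basis $(e_i)$ and weights $n_i\in\mathbb Q$. Any two norms differ by a bounded amount. A norm has *gain $s$* if $v(xy)\ge v(y)+s$ for all $x\in S_1$ and $y\in V$. In that case $S$ acts on $\operatorname{gr}V$, with $S_1$ raising degrees by $s$.

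**Lemma 6.2.** *Either $V$ has a norm of gain $1$, or it has a norm of rational gain $s<1$ for which the action on $\operatorname{gr}V$ is non-nilpotent.*

*Proof.* For a basis $e$, write $xe_j=\sum_ie_ix_{ij}$, and put $m_{ij}=\min_{x\in S_1}v(x_{ij})$. The weights $n_i$ give gain $s$ exactly when
$$n_i+m_{ij}\ge n_j+s\qquad\text{for all }i,j.\tag{6}$$
By the usual shortest-path argument, (6) is solvable if and only if $s\le s(e)$. Here $s(e)$ is the least mean of the $m_{ij}$ along a simple directed cycle. Note that $s(e)\in\frac1{r!}\mathbb Z\cup\{\infty\}$.

If no norm has gain $1$, then $s(e)$ attains a maximum $s<1$ over all bases. Take a corresponding norm, and suppose the action on $\operatorname{gr}V$ is nilpotent. Then $S_1$ is strictly upper triangular in some homogeneous basis over the graded division ring $\operatorname{gr}D$.

Lift this to a basis $e'$ of $V$. With the weights $v(e_i')$, it defines the same norm. For $e'$ the inequalities (6) hold, and they are strict whenever $i\ge j$. Every cycle contains such an edge, so $s(e')>s$. This contradicts maximality. ∎

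We apply this to the quotient division rings of two Noetherian domains $R$:

- $R=S$, with $v$ the $\mathfrak m$-adic order and $\operatorname{gr}R=S$;
- $R=S/(g-1)$, with $v=-\deg$ and $\operatorname{gr}R=B$, the grading being reversed.

In either case, let $M\subset V$ be a finitely generated right $R$-module spanning $V$. Clearing denominators gives $M\subseteq\bigoplus e_ib^{-1}R$ for some $b\ne0$. Hence $\operatorname{gr}M$ spans $\operatorname{gr}V$ and lies in a graded free $\operatorname{gr}R$-module of rank $r$. In particular it is finitely generated and torsion-free.

**Proposition 6.3.** *For a finite torsion-free $S$-bimodule $M$, there is $k\geq 1$ such that, for all $n$,*
$$\mathfrak m^{n+k}M\subseteq M\mathfrak m^n\qquad\text{and}\qquad M\mathfrak m^{n+k}\subseteq\mathfrak m^nM.$$

*Proof.* By symmetry it suffices to prove the first inclusion. The Rees ring $\bigoplus_{n\in\mathbb Z}\mathfrak m^n$ is a polynomial ring $S[u]$ with $\deg u=-1$. It is Noetherian, so the Artin–Rees lemma holds for $\mathfrak m$.

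Suppose $V=M\otimes_S\operatorname{Frac}S$ has a norm of gain $1$. Embed $M$ in a free right module $F\subset V$ of finite rank. Then $\mathfrak m^nM\subseteq M\cap F\mathfrak m^{n-k'}$ for a constant $k'$, and Artin–Rees finishes the proof.

Otherwise Lemma 6.2 gives a $\mathbb Q$-graded bimodule $M_1=\operatorname{gr}M$ on which $S_1$ acts non-nilpotently and raises degrees by some $s<1$. It has full rank in a graded free right $S$-module $F_1$. We derive a contradiction.

Put $R=S/(g-1)$ and $M_2=M_1/M_1(g-1)$. The element $g-1$ acts injectively on the graded module $F_1/M_1$. So $M_2$ embeds in the free $R$-module $F_1/F_1(g-1)$. Nonzero homogeneous elements of $M_1$ remain nonzero in $M_2$, so the left action on $M_2$ is non-nilpotent.

Let $V_2=M_2\otimes_R\operatorname{Frac}R$. It is spanned by the images of finitely many homogeneous elements of $M_1$. Compare any norm $v$ on $V_2$ with the norm given by minus the degree in $F_1/F_1(g-1)$. We find that:

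1. $v$ is bounded above on $M_2\setminus\{0\}$;
2. for each fixed $y\in V_2$, we have $v(xy)\ge-sn-O(1)$ for all $x\in S_n$.

By the first property, a norm of gain $1$ would make the action nilpotent. So Lemma 6.2 gives a norm of some gain $-a$ with non-nilpotent graded action. For every $n$, there are then $x\in S_n$ and a vector $e_i$ of the defining basis with $v(xe_i)=v(e_i)-an$. By the second property, $a\le s<1$. But now $\operatorname{gr}M_2$, with its grading reversed, contradicts Lemma 6.1. ∎

*Proof of Theorem 4.1.* We may assume that $M$ is torsion-free. Take $k$ from Proposition 6.3. Put $F^n=M$ for $n\le0$, and
$$F^n=\sum_{i=0}^n\mathfrak m^iM\mathfrak m^{n-i}\qquad(n>0).$$
Then $F^{n+k}\subseteq M\mathfrak m^n\cap\mathfrak m^nM$. So $\bigoplus_nF^n$ is finitely generated on each side over the Noetherian Rees ring $S[u]$. Its quotient by $u^k$,
$$G=\bigoplus_{n\in\mathbb Z}F^n/F^{n+k},$$
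is therefore a finite graded $S$-bimodule.

For $j>0$, define $f_j:G\to S$ by sending the class of $y\in F^n$ to the component of $f(y)$ of degree $n-j$. This is well defined because $f(F^{n+k})\subseteq\mathfrak m^n$, and it is right $S$-linear.

Let $y\in M$ have class $\bar y\in G_0$, and let $a\in S_n$. By Corollary 5.4,
$$f_j(a\bar y)\in S_{n-j}\cap\mathfrak m^n=0.$$
So $f(ay)$ has no component of degree less than $n$. This proves Theorem 4.1, and with it Theorem A. ∎
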